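\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\pt}{\partial_t}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Compact manifolds with harmonic curvature]{Harmonic curvature on products of spheres and Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
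\subjclass[2020]{53C25, 53C20, 34B16, 34C23}
\keywords{Harmonic curvature, Codazzi tensor, multiply warped product, Einstein manifold, bifurcation}

\begin{document}

\begin{abstract}
A Riemannian manifold has harmonic curvature when its Ricci tensor satisfies the Codazzi equation. We prove that the product of a sphere with any $k$ compact Einstein manifolds of positive scalar curvature carries $k$-parameter families of metrics with harmonic curvature, generic holonomy and non-parallel Ricci tensor. In every dimension $n\geq 5$ this gives compact simply connected examples outside the classes known so far, and it shows that the number of Ricci eigenvalues of an irreducible compact simply connected manifold with harmonic curvature can be arbitrarily large. We also show that, for metrics of the type considered here, the hypothesis on the factors is necessary.
\end{abstract}

\maketitle

\section{Introduction}

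Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq 3$, with Levi-Civita connection $\nabla$ and curvature tensor $R$. One says that $g$ has \textit{harmonic curvature} if $\operatorname{div}R=0$, that is, if $\nabla$ is a Yang--Mills connection on $TM$. By the second Bianchi identity, this amounts to the Codazzi equation
\begin{equation}\label{eq:codazzi}
(\nabla_X\Ric)Y=(\nabla_Y\Ric)X
\end{equation}
for the Ricci operator, and it forces the scalar curvature to be constant. A general reference is \cite[Chapter 16]{Besse}.

Einstein metrics, and more generally metrics with parallel Ricci tensor, satisfy \eqref{eq:codazzi}. On a compact manifold the converse holds under various additional hypotheses. By a theorem of Berger it holds when the sectional curvature is non-negative (see \cite[Chapter 16]{Besse}), and Bourguignon proved in \cite{Bo} that an oriented $4$-manifold with harmonic curvature and non-zero signature is Einstein. The converse fails in general, as shown by Derdzi\'nski \cite{De80,De82} (see also \cite{Gray}), who later found simply connected counterexamples \cite{De88}.

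Nevertheless, equation \eqref{eq:codazzi} is overdetermined and its compact solutions are scarce. To the best of our knowledge, those in the literature (see \cite{Besse,DP1,DP2}) belong to five overlapping classes, all of which were known by 1988:
\begin{enumerate}
\item[(a)] manifolds with parallel Ricci tensor;
\item[(b)] conformally flat manifolds of constant scalar curvature;
\item[(c)] locally reducible manifolds whose local factors have harmonic curvature;
\item[(d)] certain local warped products with an Einstein fibre and a base of dimension $1$ or $2$ \cite{De80,De82,De88,DP2};
\item[(e)] certain metrics locally conformal to the product of a hyperbolic manifold and an Einstein manifold $(N^d,h)$ with Ricci tensor $(d-1)h$ \cite{De83}.
\end{enumerate}
The basic existence problem in the subject is whether there are any others. For simply connected manifolds the list is particularly short: the known irreducible examples that are not Einstein are warped products over $S^2$, and their Ricci tensor has at most three eigenvalues. Without compactness there is more room, since Derdzinski and Piccione constructed in \cite{DP1} complete, locally irreducible examples that are not conformally flat and have $n$ distinct Ricci eigenvalues.

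In this article we solve the existence problem in every dimension $n\geq 5$. We show that, if $N_1,\dots,N_k$ are arbitrary compact Einstein manifolds of positive scalar curvature and $m\geq 1$, then
\[ M=S^m\times N_1\times\cdots\times N_k \]
carries $k$-parameter families of metrics with harmonic curvature and restricted holonomy $\SO(n)$, whose Ricci tensor has up to $k+3$ distinct eigenvalues. As soon as $k\geq 2$ or $m\geq 3$, no open subset of these manifolds is of any of the types (a)--(e). Our method gives nothing new in dimension $4$, for which we refer to \cite{De88,DG}.

The metrics are multiply warped products over an interval, so that \eqref{eq:codazzi} becomes one third order differential equation for each factor. Every $N_i$ oscillates with a frequency governed by its size, and all the oscillations have to close up together. This is possible because the equation of $N_i$ is divisible by the amplitude of its own oscillation. After the division, which is the device of Crandall and Rabinowitz \cite{CR} applied to $k$ amplitudes at once, the amplitudes can be prescribed freely and the sizes are determined by the implicit function theorem. The cases $(m,k)=(1,1)$ and $(2,1)$ belong to class (d) and are the closest antecedents of our construction; in particular, deformations of a product metric were already used in \cite{De88,DP2}.

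The article is arranged as follows. In \S\ref{section:prelim} we collect some facts on multiply warped products and on singular differential equations. In \S\ref{section:equations} we determine when a multiply warped product has harmonic curvature (Theorem \ref{theorem:equations}), and we find an obstruction in the compact case. The existence result (Theorem \ref{theorem:main}) is proved in \S\ref{section:main}. In \S\ref{section:examples} we give examples, and we show that the multiplicities of the Ricci eigenvalues can be prescribed almost at will.

\section{Preliminaries}\label{section:prelim}

In this section we fix the notation and recall the tools that will be needed later.

\subsection{Multiply warped products}

Let $(N_j,h_j)$, $j\in I$, be finitely many connected Riemannian manifolds of dimensions $d_j\geq 1$, and let $f_j$ be positive functions of a variable $t$ in an open interval. On the product of the interval with all the $N_j$ we consider the metric
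\begin{equation}\label{eq:metric}
g=dt^2+\sum_{j\in I} f_j(t)^2h_j .
\end{equation}
Denoting $d/dt$ by a dot, we set
\[ u_j=\frac{\dot f_j}{f_j},\qquad \kappa_j=\frac{\ddot f_j}{f_j},\qquad V=\prod_{j\in I}f_j^{d_j},\qquad H=\sum_{j\in I}d_ju_j,\qquad Q=\sum_{j\in I}d_ju_j^2, \]
so that $\dot u_j=\kappa_j-u_j^2$ and $\dot V=HV$. If $X,Y$ are vector fields on $N_j$ and $Z$ is a vector field on a different factor, then
\begin{equation}\label{eq:nabla}
\begin{gathered}
\nabla_{\pt}\pt=0,\qquad \nabla_{\pt}X=\nabla_X\pt=u_jX,\\
\nabla_XY=\nabla^j_XY-u_j\,g(X,Y)\pt,\qquad \nabla_XZ=0,
\end{gathered}
\end{equation}
where $\nabla^j$ is the Levi-Civita connection of $h_j$. It follows that $\pt\wedge X$ is an eigenvector of the curvature operator with eigenvalue $-\kappa_j$. Moreover, $\Ric\pt=\rho_0\pt$ and $\Ric$ acts on $TN_j$ as an operator $P_j$, where
\begin{equation}\label{eq:ricci}
\rho_0=-\sum_{j\in I}d_j\kappa_j=-\dot H-Q,\qquad P_j=f_j^{-2}\Ric_{h_j}-\big(\kappa_j+(H-u_j)u_j\big)\Id .
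\end{equation}
When $\Ric_{h_j}=\varepsilon_j\Id$ for a constant $\varepsilon_j$, we write $P_j=\rho_j\Id$ and $e_j=\varepsilon_j/f_j^2$.

\subsection{Admissible metrics}\label{subsection:admissible}

Let $p,q\geq 0$ be integers and $m=p+q+1$. The map $(t,\xi,\eta)\mapsto(\xi\sin t,\eta\cos t)$ identifies $(0,\pi/2)\times S^p\times S^q$ with an open dense subset of $S^m$. Let $(N_-,h_-)$ and $(N_+,h_+)$ be the unit spheres of dimensions $d_-=p$ and $d_+=q$, and put
\[ J=\{j\in\{-,+\}\mid d_j\geq 1\}. \]
Thus $\varepsilon_j=d_j-1$ for $j\in J$. Throughout the article, \textit{every function, equation or condition indexed by a sign that is not in $J$ is to be omitted}.

Given compact connected manifolds $(N_i,h_i)$, $1\leq i\leq k$, we take $I=J\cup\{1,\dots,k\}$; the letter $i$ will always denote an index in $\{1,\dots,k\}$. We call the metric \eqref{eq:metric} \textit{admissible} if the functions $f_j$ are real analytic on $[0,\pi/2]$, positive in the interior, and satisfy:
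\begin{itemize}
\item at $t=0$, the function $f_-$ is odd with $\dot f_-(0)=1$, and all the others are even and positive;
\item at $t=\pi/2$, the function $f_+$ is odd with $\dot f_+(\pi/2)=-1$, and all the others are even and positive.
\end{itemize}
An admissible metric extends smoothly to $M=S^m\times N_1\times\cdots\times N_k$. Indeed, writing $f_-=t\varphi$ and $x=t\xi\in\R^{p+1}$, we have
\[ dt^2+f_-^2h_-=\varphi^2|dx|^2+\frac{1-\varphi^2}{t^2}\,(x\cdot dx)^2 , \]
so that all the coefficients of $g$ are analytic functions of $|x|^2$. The other endpoint is analogous. The functions $f_-=\sin t$ and $f_+=\cos t$ give the unit sphere $S^m$.

\subsection{A singular initial value problem}

At the endpoints we will use the following classical result, of Briot--Bouquet type (see \cite{EW} for the corresponding problem for Einstein metrics). We include a proof because we need the dependence on parameters.

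\begin{lemma}\label{lemma:singular}
Let $Y_0(\sigma)$ and $F(\tau,Y,\sigma)$ be real analytic maps with values in $\R^r$, defined near $\sigma_0$ and $(0,Y_0(\sigma_0),\sigma_0)$ respectively, such that $F(0,Y_0(\sigma),\sigma)=0$. Assume that no positive integer is an eigenvalue of $A=\partial_YF(0,Y_0(\sigma_0),\sigma_0)$. Then, for $\sigma$ near $\sigma_0$, the problem
\[ \tau\,\frac{dY}{d\tau}=F(\tau,Y,\sigma),\qquad Y(0)=Y_0(\sigma), \]
has a unique analytic solution near $\tau=0$, and this solution is analytic in $(\tau,\sigma)$.
\end{lemma}

\begin{proof}
The hypothesis on the eigenvalues persists for $\sigma$ near $\sigma_0$, so the Taylor coefficients of a solution are determined recursively. For the existence, let $\mathcal A$ be the Banach space of series $Z(\zeta)=\sum_{\nu\geq1}Z_\nu\zeta^\nu$ with $Z_\nu\in\R^r$ and $\sum|Z_\nu|<\infty$. The operator $T=(\zeta\frac{d}{d\zeta}-A)^{-1}$ is bounded on $\mathcal A$. Since absolutely convergent series form a Banach algebra,
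\[ G(c,\sigma,Z)=Z-T\big(F(c\zeta,Y_0(\sigma)+Z,\sigma)-AZ\big) \]
is an analytic map from a neighbourhood of $(0,\sigma_0,0)$ to $\mathcal A$. At that point $G=0$ and $\partial_ZG=\Id$, so the equation $G=0$ defines $Z$ as an analytic function of $(c,\sigma)$. We fix a small $c>0$ and take $Y(\tau)=Y_0(\sigma)+Z(\tau/c)$.
\end{proof}

\section{Harmonic curvature on multiply warped products}\label{section:equations}

We first express \eqref{eq:codazzi} in terms of the warping functions. When all the factors are one-dimensional, the resulting system is the one studied in \cite{DP1}.

\begin{theorem}\label{theorem:equations}
The metric \eqref{eq:metric} has harmonic curvature if and only if, for each $j\in I$, one of the following conditions holds:
\begin{enumerate}
\item[(i)] $f_j$ is constant and $h_j$ has harmonic curvature;
\item[(ii)] $\Ric_{h_j}=\varepsilon_j\Id$ for a constant $\varepsilon_j$, and
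\begin{equation}\label{eq:main}
\dot\kappa_j+(H-u_j)\kappa_j=u_j\,(Q-u_j^2-e_j).
\end{equation}
\end{enumerate}
Moreover, \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:rho}
\dot\rho_j=u_j(\rho_0-\rho_j).
\end{equation}
\end{theorem}

\begin{proof}
Let $X,Y,Z$ be as in \eqref{eq:nabla}. Then $(\nabla_X\Ric)Z=0=(\nabla_Z\Ric)X$, and
\[ (\nabla_X\Ric)Y=f_j^{-2}(\nabla^j_X\Ric_{h_j})Y-u_j\,g\big(X,(P_j-\rho_0\Id)Y\big)\pt . \]
The last term is symmetric in $X$ and $Y$. Hence \eqref{eq:codazzi} holds on $TN_j$ if and only if $h_j$ has harmonic curvature. Next,
\[ (\nabla_{\pt}\Ric)X=\dot P_jX,\qquad (\nabla_X\Ric)\pt=u_j(\rho_0\Id-P_j)X . \]
Differentiating \eqref{eq:ricci}, and using $\dot u_j=\kappa_j-u_j^2$ and $\dot H=-\rho_0-Q$, we obtain
\[ u_j(\rho_0\Id-P_j)-\dot P_j=u_jf_j^{-2}\Ric_{h_j}+\big(\dot\kappa_j+(H-u_j)\kappa_j-u_j(Q-u_j^2)\big)\Id . \]
The right-hand side is zero when $f_j$ is constant. If $u_j(t)\neq0$ for some $t$, then it vanishes identically if and only if (ii) holds. Since Einstein metrics have harmonic curvature, the first assertion follows. The last formula also gives the equivalence of \eqref{eq:main} and \eqref{eq:rho}.
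\end{proof}

In the compact case there is a restriction on the sign of the Einstein constants.

\begin{corollary}\label{corollary:necessary}
Let $g$ be an admissible metric with harmonic curvature. If $f_i$ is not constant, then $h_i$ is an Einstein metric of positive scalar curvature.
\end{corollary}

\begin{proof}
Condition (ii) of Theorem \ref{theorem:equations} holds for the index $i$, and it gives
\begin{equation}\label{eq:monotone}
\frac{d}{dt}(Vu_i\kappa_i)=V\big(\kappa_i^2+u_i^2(Q-u_i^2)\big)-\varepsilon_i\,Vu_i^2f_i^{-2}.
\end{equation}
Since $u_i$ vanishes at both endpoints, the integral of the left-hand side over $[0,\pi/2]$ is zero. We have $Q\geq u_i^2$. Also, $\kappa_i$ does not vanish identically, because $\dot f_i(0)=0$ and $f_i$ is not constant. Therefore $\varepsilon_i>0$.
\end{proof}

\begin{remark}
The same argument applies when $t$ ranges over $\R$ and $V$ and all the $u_j$ have a common period, even if the $f_j$ are not periodic. This is the situation on the mapping torus of a diagonalizable matrix in $\operatorname{SL}(n-1,\Z)$ with positive eigenvalues, for a metric $dt^2+\sum f_j^2dx_j^2$ written in eigencoordinates. There all the $\varepsilon_j$ vanish, so harmonic curvature forces the $f_j$ to be constant. In particular, the complete examples of \cite{DP1} do not descend in this way to compact solvmanifolds.
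\end{remark}

\section{Deformations of product metrics}\label{section:main}

From now on $k\geq1$, and $(N_i,h_i)$ are compact connected Einstein manifolds with Einstein constants $\varepsilon_i>0$, so that $d_i\geq2$. We keep the notation of \S\ref{subsection:admissible} and put $n=\dim M$. We fix integers $1\leq\ell_1<\dots<\ell_k$ and define
\[ \mu_i=2\ell_i(2\ell_i+m-1),\qquad \lambda_0=m-1,\qquad \lambda_i=\mu_i-(m-1). \]
Note that $0\leq\lambda_0<\lambda_1<\dots<\lambda_k$. Let $g_0$ be the product of the unit sphere $S^m$ and the manifolds $(N_i,\frac{\varepsilon_i}{\lambda_i}h_i)$; its Ricci eigenvalues are $\lambda_0,\dots,\lambda_k$. Our goal is to deform $g_0$ in such a way that all the $f_i$ become non-constant.

We introduce a parameter $s=(s_1,\dots,s_k)\in\R^k$ and look for solutions with
\[ u_i=s_iv_i,\qquad \kappa_i=s_iw_i . \]
Let $(\mathrm E_s)$ denote the following first order system for the unknowns $(f_j,\dot f_j,\kappa_j)$, $j\in J$, and $(e_i,v_i,w_i)$, $1\leq i\leq k$:
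\begin{gather}
\ddot f_j=\kappa_jf_j,\qquad \dot\kappa_j+(H-u_j)\kappa_j=u_j\Big(Q-u_j^2-\frac{d_j-1}{f_j^2}\Big),\label{eq:base}\\
\dot e_i=-2s_iv_ie_i,\qquad \dot v_i=w_i-s_iv_i^2,\qquad \dot w_i+(H-s_iv_i)w_i=v_i(Q-s_i^2v_i^2-e_i).\label{eq:fibre}
\end{gather}
Here $H$ and $Q$ are computed with $u_i=s_iv_i$. Given a solution with $e_i>0$, the functions $f_i=\sqrt{\varepsilon_i/e_i}$ satisfy $\dot f_i/f_i=s_iv_i$ and $\ddot f_i/f_i=s_iw_i$. Multiplying the last equation in \eqref{eq:fibre} by $s_i$ we recover \eqref{eq:main}, so the corresponding metric has harmonic curvature.

We say that a solution is \textit{regular at $0$} if it is analytic at $t=0$, the functions $f_-$ and $v_i$ are odd, the functions $f_+$ and $e_i$ are even, $\dot f_-(0)=1$ and $f_+(0)>0$. Its \textit{data at $0$} are the numbers
\[ \kappa_-(0),\qquad f_+(0),\quad\kappa_+(0),\qquad e_i(0),\quad w_i(0). \]
The system keeps its form under the substitution $t\mapsto\pi/2-t$, $v_i\mapsto-v_i$, combined with the exchange of the two signs. We use this to define regularity and data at $\pi/2$. A solution with $e_i>0$ that is regular at both endpoints gives an admissible metric.

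\begin{lemma}\label{lemma:local}
For every $s$ and every choice of data at $0$, the system $(\mathrm E_s)$ has a unique local solution that is regular at $0$. It depends analytically on $s$ and on the data. The same holds at $\pi/2$.
\end{lemma}

\begin{proof}
Write $f_-=t\varphi$, $\dot f_-=1+t^2\chi$, $u_+=t\omega_+$ and $v_i=t\omega_i$. A solution is regular at $0$ precisely when
\[ Y=(\varphi,\chi,\kappa_-,f_+,\omega_+,\kappa_+,e_i,\omega_i,w_i) \]
is analytic in $\tau=t^2$, with $\varphi(0)=1$ and $f_+(0)>0$. The second equation in \eqref{eq:base} can be written as
\begin{equation}\label{eq:base2}
\dot\kappa_j=(d_j-1)u_j(y_j-\kappa_j)+\sum_{l\in I\setminus\{j\}}d_lu_l(u_lu_j-\kappa_j),\qquad y_j=\frac{\dot f_j^2-1}{f_j^2}.
\end{equation}
We have $tu_-=(1+t^2\chi)/\varphi$ and $y_-=\chi(2+t^2\chi)/\varphi^2$, while $u_l$ is divisible by $t$ for every other index $l$. Hence $(\mathrm E_s)$ takes the form $t\dot Y=F(t^2,Y,s)$ with $F$ analytic. Modulo multiples of $t^2$, it reads
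\begin{align*}
t\dot\varphi&\equiv1-\varphi, & t\dot\chi&\equiv\kappa_-\varphi-2\chi, & t\dot\kappa_-&\equiv(p-1)\varphi^{-1}(2\chi\varphi^{-2}-\kappa_-),\\
t\dot f_+&\equiv0, & t\dot\omega_+&\equiv\kappa_+-\omega_+, & t\dot\kappa_+&\equiv p\,\varphi^{-1}(\omega_+\varphi^{-1}-\kappa_+),\\
t\dot e_i&\equiv0, & t\dot\omega_i&\equiv w_i-\omega_i, & t\dot w_i&\equiv p\,\varphi^{-1}(\omega_i\varphi^{-1}-w_i).
\end{align*}
If $p=0$, the first line and the terms with a factor $p$ are absent. Thus $F(0,Y,s)=0$ if and only if $\varphi=1$, $\chi=\kappa_-/2$, $\omega_+=\kappa_+$ and $\omega_i=w_i$, and these zeros are parametrized by the data. At any of them $\partial_YF$ is block triangular, with diagonal blocks
\[ (-1),\qquad (0),\qquad \begin{bmatrix}-2&1\\2(p-1)&1-p\end{bmatrix},\qquad \begin{bmatrix}-1&1\\p&-p\end{bmatrix}. \]
Its eigenvalues lie in $\{0,-1,-p-1\}$. Since $t\frac{d}{dt}=2\tau\frac{d}{d\tau}$, we may apply Lemma \ref{lemma:singular}.
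\end{proof}

Next we describe a solution of $(\mathrm E_0)$ that is regular at both endpoints. For $s=0$ the equations \eqref{eq:base} do not involve $(e_i,v_i,w_i)$, and they are satisfied by the unit sphere:
\begin{equation}\label{eq:round}
f_-=\sin t,\qquad f_+=\cos t,\qquad \kappa_\pm=-1 .
\end{equation}
Then $H=p\cot t-q\tan t$ and $Q=-\dot H-(m-1)$. Consequently, \eqref{eq:fibre} says that $e_i$ is constant, $w_i=\dot v_i$ and
\begin{equation}\label{eq:linear}
Lv_i+(m-1+e_i)v_i=0,\qquad\text{where}\quad Lv=\frac{d}{dt}(\dot v+Hv).
\end{equation}
If $z=\sin^2t$, the operator $\psi\mapsto\ddot\psi+H\dot\psi$ sends $z^\nu$ to
\[ 2\nu(2\nu+p-1)z^{\nu-1}-2\nu(2\nu+m-1)z^\nu . \]
Therefore it has an eigenfunction $\psi_i$ with eigenvalue $-\mu_i$ which is a polynomial of degree $\ell_i$ in $z$, all of whose coefficients are non-zero. We normalize it by $\ddot\psi_i(0)=1$. Then
\begin{equation}\label{eq:background}
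e_i=\lambda_i,\qquad v_i=\dot\psi_i,\qquad w_i=\ddot\psi_i
\end{equation}
solves \eqref{eq:linear}, and together with \eqref{eq:round} it gives the desired solution.

To deform it we shoot from both endpoints, as is done for Einstein metrics in \cite{Bohm}. We impose $w_i(0)=1$ and denote by $\sigma$ the remaining data at $0$ and $\pi/2$, that is,
\begin{gather*}
\kappa_-(0),\ f_-(\tfrac\pi2),\ \kappa_-(\tfrac\pi2);\qquad \kappa_+(\tfrac\pi2),\ f_+(0),\ \kappa_+(0);\qquad e_i(0),\ e_i(\tfrac\pi2),\ w_i(\tfrac\pi2).
\end{gather*}
Thus $\sigma\in\R^{3|I|}$. Let $\sigma_0$ be its value for \eqref{eq:round} and \eqref{eq:background}. For $(s,\sigma)$ near $(0,\sigma_0)$, both solutions given by Lemma \ref{lemma:local} extend up to $t=\pi/4$, and we let $\Phi(s,\sigma)\in\R^{3|I|}$ be the difference of their values there. The map $\Phi$ is analytic, $\Phi(0,\sigma_0)=0$, and its zeros are solutions of $(\mathrm E_s)$ that are regular at both endpoints. In order to study its derivative we need an elementary estimate.

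\begin{lemma}\label{lemma:bounded}
Let $p,q\geq1$ and $0\leq c\leq p$. If $\alpha$ and $\beta$ are bounded functions on $(0,\pi/2)$ such that
\begin{equation}\label{eq:alphabeta}
\dot\alpha=-(p+1)\alpha\cot t-q\,\beta\tan t,\qquad \dot\beta=c\,\alpha\cot t+(q+1)\beta\tan t,
\end{equation}
then $\alpha=\beta=0$.
\end{lemma}

\begin{proof}
Let $B=\sup|\beta|$. Integrating the first equation from $0$, we get
\[ |\alpha(t)|\sin^{p+1}t\leq qB\int_0^t\frac{\sin^{p+2}\theta}{\cos\theta}\,d\theta\leq\frac{qB}{p+3}\,\frac{\sin^{p+3}t}{\cos^2t}, \]
that is, $|\alpha|\leq\frac{qB}{p+3}\tan^2t$. Integrating the second one from $\pi/2$, we then get
\[ |\beta(t)|\cos^{q+1}t\leq\frac{cqB}{p+3}\int_t^{\pi/2}\sin\theta\cos^q\theta\,d\theta=\frac{cq}{(p+3)(q+1)}\,B\cos^{q+1}t . \]
Since $cq<(p+3)(q+1)$, it follows that $B=0$, and hence $\alpha=0$.
\end{proof}

\begin{proposition}\label{proposition:invertible}
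The derivative $\partial_\sigma\Phi(0,\sigma_0)$ is invertible.
\end{proposition}

\begin{proof}
Take a vector in the kernel, and denote by a prime the derivative in its direction. The derivatives of the two solutions agree at $\pi/4$, so they define a solution of the linearization of $(\mathrm E_0)$ on the whole interval. We show that it vanishes.

We begin with the equations \eqref{eq:base}, which are independent of the others. If $J=\emptyset$ there is nothing to do, so by symmetry we may assume $p\geq1$. Suppose first that also $q\geq1$, and put $x=u_-u_+$. By \eqref{eq:base2} and direct differentiation,
\begin{gather*}
\dot\kappa_-=(p-1)u_-(y_--\kappa_-)+qu_+(x-\kappa_-),\qquad \dot\kappa_+=(q-1)u_+(y_+-\kappa_+)+pu_-(x-\kappa_+),\\
\dot y_\pm=2u_\pm(\kappa_\pm-y_\pm),\qquad \dot x=u_+(\kappa_--x)+u_-(\kappa_+-x).
\end{gather*}
The five functions $\kappa_\pm,y_\pm,x$ are equal to $-1$ on the unit sphere. Their variations are bounded, because near each endpoint they are analytic functions of $t$ and of the variables $Y$ of Lemma \ref{lemma:local}. Hence the functions
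\[ D_1=\kappa_-'-y_-',\qquad D_2=x'-\kappa_-',\qquad D_3=\kappa_+'-x',\qquad D_4=y_+'-\kappa_+' \]
are bounded and, with $u_-=\cot t$ and $u_+=-\tan t$, they satisfy
\begin{align*}
\dot D_1&=-(p+1)u_-D_1+qu_+D_2, & \dot D_2&=-(q+1)u_+D_2+u_-\big((p-1)D_1+D_3\big),\\
\dot D_4&=-(q+1)u_+D_4+pu_-D_3, & \dot D_3&=-(p+1)u_-D_3+u_+\big(D_2+(q-1)D_4\big).
\end{align*}
The combinations $\alpha=(p-1)D_1+qD_3$ and $\beta=pD_2+(q-1)D_4$ solve \eqref{eq:alphabeta} with $c=p$, so they vanish. In particular $D_3=-\frac{p-1}{q}D_1$. The pair $(D_1,D_2)$ therefore solves \eqref{eq:alphabeta} with $c=(p-1)(q-1)/q$, and we conclude that $D_1=D_2=D_3=0$. Since
\[ \dot\kappa_-'=-(p-1)u_-D_1+qu_+D_2, \]
both $\kappa_-'$ and $\kappa_+'$ are equal to a constant $C$. If instead $q=0$, only $D_1$ is present and $\dot D_1=-(p+1)u_-D_1$. Boundedness gives $D_1=0$, and again $\kappa_-'$ is a constant $C$.

In both cases $\ddot f_-'+f_-'=C\sin t$ and $f_-'(0)=\dot f_-'(0)=0$, whence $f_-'=\frac C2(\sin t-t\cos t)$. Regularity at $\pi/2$ requires $0=\dot f_-'(\pi/2)=C\pi/4$. Thus $C=0$ and $f_-'=0$. Similarly, $f_+'$ solves $\ddot f_+'+f_+'=0$ with zero Cauchy data at $\pi/2$, so $f_+'=0$.

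We turn now to the equations \eqref{eq:fibre}. Since $f_\pm'=0$, we see from \eqref{eq:linear} that $e_i'$ is constant and
\[ Lv_i'+\mu_iv_i'=-e_i'\,v_i,\qquad Lv_i+\mu_iv_i=0 . \]
Using $\dot V=HV$, we deduce
\[ \frac{d}{dt}\big(V(v_i\dot v_i'-v_i'\dot v_i)\big)=V(v_iLv_i'-v_i'Lv_i)=-e_i'\,Vv_i^2 . \]
Both $v_i$ and $v_i'$ are analytic on $[0,\pi/2]$ and vanish at the endpoints, so integration gives $e_i'=0$. Hence $v_i'$ is an odd analytic solution of \eqref{eq:linear} with $\dot v_i'(0)=w_i'(0)=0$. By the uniqueness in Lemma \ref{lemma:local}, $v_i'=w_i'=0$. All the data have zero variation, and the kernel is trivial.
\end{proof}

We can now prove our main result. We denote by $W$ the Weyl tensor.

\begin{theorem}\label{theorem:main}
Let $N_1,\dots,N_k$ be compact connected Einstein manifolds of positive scalar curvature, let $m=p+q+1$ with $p,q\geq0$, and let $1\leq\ell_1<\dots<\ell_k$. Then the product metric $g_0$ on $M=S^m\times N_1\times\dots\times N_k$ belongs to a smooth family $g_s$, $s\in(-\delta,\delta)^k$, of admissible metrics with harmonic curvature. If all the $s_i$ are non-zero, then:
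\begin{enumerate}
\item[(i)] no $f_i$ is constant, and the Ricci tensor of $g_s$ is not parallel on any open set;
\item[(ii)] on an open dense set the Ricci tensor has exactly $k+1+|J|$ distinct eigenvalues, with multiplicities $1$ and $d_j$, $j\in I$;
\item[(iii)] the restricted holonomy group of every connected open subset of $(M,g_s)$ is $\SO(n)$;
\item[(iv)] if $(m,k)\neq(1,1)$, there is no non-zero tangent vector $X$ with $W(X,\cdot,\cdot,\cdot)=0$.
\end{enumerate}
Moreover, the metrics $g_s$ with $s\in(0,\delta)^k$ are pairwise non-homothetic, and they have positive Ricci curvature when $m\geq2$.
\end{theorem}

\begin{proof}
By Proposition \ref{proposition:invertible} and the implicit function theorem, there is an analytic map $s\mapsto\sigma(s)$ with $\sigma(0)=\sigma_0$ and $\Phi(s,\sigma(s))=0$. The corresponding solutions of $(\mathrm E_s)$ are regular at both endpoints and have $e_i>0$ for small $s$. They define admissible metrics $g_s$, whose curvature is harmonic on a dense set and hence everywhere. By Lemma \ref{lemma:local} and \S\ref{subsection:admissible}, $g_s$ depends smoothly on $s$.

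In what follows we decrease $\delta$ whenever necessary. The functions $\rho_0$ and $\rho_j$ are analytic on $[0,\pi/2]$. As $s\to0$, $\rho_0$ and $\rho_\pm$ tend uniformly to $\lambda_0$, and $\rho_i$ tends uniformly to $\lambda_i$. We may therefore assume that
\begin{equation}\label{eq:order}
\rho_0,\ \rho_\pm<\rho_1<\dots<\rho_k
\end{equation}
everywhere, that $\scal>0$, and that $\Ric>0$ if $m\geq2$. By \eqref{eq:rho},
\begin{equation}\label{eq:rhodot}
\dot\rho_i=s_i\,(\rho_0-\rho_i)v_i .
\end{equation}
For $s=0$ the $k$ functions $(\rho_0-\rho_i)v_i=(\lambda_0-\lambda_i)\dot\psi_i$ are linearly independent, since the polynomials $\psi_i$ have distinct positive degrees. We may assume that they remain independent for all $s$. Let now all the $s_i$ be non-zero.

\smallskip

(i) Neither $u_i=s_iv_i$ nor $\dot\rho_i$ vanishes identically. By analyticity, the eigenvalue $\rho_i$ is not constant on any open set.

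\smallskip

(ii) By \eqref{eq:order} and analyticity, it suffices to show that no two of the functions $\rho_0,\rho_-,\rho_+$ coincide identically. Suppose that $\rho_0\equiv\rho_j$ for some $j\in J$. Then \eqref{eq:rho} shows that $\rho_0$ is constant, and consequently that $f_l(\rho_l-\rho_0)$ is constant for every $l\in I$. For $l\in J$ this constant is zero, because $f_l$ vanishes at an endpoint. Thus $\rho_0$ and $\rho_\pm$ are constant. As the scalar curvature is constant too,
\[ 0=\sum_{i=1}^kd_i\dot\rho_i=\sum_{i=1}^kd_is_i(\rho_0-\rho_i)v_i , \]
which contradicts the linear independence. Finally, if $\rho_-\equiv\rho_+$, then \eqref{eq:rho} gives $(u_--u_+)(\rho_0-\rho_-)\equiv0$. Since $u_--u_+\to\infty$ as $t\to0$, we obtain $\rho_0\equiv\rho_-$, which has just been excluded.

\smallskip

(iii) No $\kappa_j$ vanishes identically, since $\kappa_i(0)=s_i$ and $\kappa_\pm$ is close to $-1$. Hence on a dense set all the $\kappa_j$ are non-zero. At such a point the image of the curvature operator, which is contained in the holonomy algebra, contains $\pt\wedge X$ for every $X$ orthogonal to $\pt$. These elements generate $\mathfrak{so}(n)$.

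\smallskip

(iv) As $M$ is compact, the condition is open, and it is enough to check it for $g_0$. On the factor with Einstein constant $\lambda_a$, $0\leq a\leq k$, the Schouten tensor of $g_0$ has the eigenvalue
\[ A_a=\frac1{n-2}\Big(\lambda_a-\frac{\scal}{2(n-1)}\Big). \]
Suppose that $W(X,\cdot,\cdot,\cdot)=0$ and that the component $X_a$ of $X$ in the $a$-th factor is non-zero. If $Y$ is a unit vector tangent to the $b$-th factor, $b\neq a$, then $W(X,Y,X_a,Y)=\pm(A_a+A_b)|X_a|^2$. Thus $A_b=-A_a$ for all $b\neq a$. This is impossible for $k\geq2$, because $A_0,\dots,A_k$ are distinct. For $k=1$ and $m\geq2$ it is impossible as well, because
\[ (n-1)(n-2)(A_0+A_1)=(d_1-1)\lambda_0+(m-1)\lambda_1>0 . \]

\smallskip

It remains to distinguish the metrics. By \eqref{eq:order}, each $\rho_i$ occupies a fixed position in the ordered list of Ricci eigenvalues, so that
\[ c_i(s)=\frac{1}{\scal^3\,\vol(M,g_s)}\int_M|d\rho_i|^2\,d\!\vol_{g_s} \]
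is invariant under homotheties. By \eqref{eq:rhodot}, $c_i(s)=s_i^2\,b_i(s)^2$ for a smooth positive function $b_i$. The map $s\mapsto(s_1b_1(s),\dots,s_kb_k(s))$ is a local diffeomorphism at $0$, so the numbers $c_i(s)$ determine $s\in(0,\delta)^k$.
\end{proof}

We deduce that the list in the introduction is not exhaustive.

\begin{corollary}\label{corollary:new}
Assume that $k\geq2$ or $m\geq3$, and that all the $s_i$ are non-zero. Then no open subset of $(M,g_s)$ is of any of the types \textup{(a)--(e)}.
\end{corollary}

\begin{proof}
Types (a), (b) and (c) are excluded by parts (i), (iv) and (iii) of Theorem \ref{theorem:main}. A metric of type (d) has at every point a Ricci eigenvalue of multiplicity at least $n-2$, whereas under our hypothesis all the multiplicities in (ii) are at most $n-3$. For the product in (e), the Schouten tensor has the eigenvalue $-\frac12$ on the hyperbolic factor and $\frac12$ on $N$. Hence $W(X,\cdot,\cdot,\cdot)=0$ for every $X$ tangent to the hyperbolic factor. This property is conformally invariant, and it is excluded by (iv).
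\end{proof}

Combining Theorem \ref{theorem:main} with Corollary \ref{corollary:necessary}, we also know exactly which factors can occur.

\begin{corollary}
Let $(N_i,h_i)$, $1\leq i\leq k$, be compact connected Riemannian manifolds and let $p,q\geq0$. Then $S^{p+q+1}\times N_1\times\dots\times N_k$ has an admissible metric with harmonic curvature in which no $f_i$ is constant if and only if every $h_i$ is Einstein with positive scalar curvature.
\end{corollary}

\section{Examples}\label{section:examples}

In this section we specialize Theorem \ref{theorem:main}. All the parameters $s_i$ are taken small and non-zero.

\subsection{Dimension 5}

\begin{example}(Four Ricci eigenvalues on $S^3\times S^2$)
Take $p=q=k=\ell_1=1$ and $N_1=S^2$. Then $\lambda_0=2$ and $\lambda_1=6$, so that $g_0$ is the product of spheres of curvatures $1$ and $6$. We obtain a curve of metrics
\[ g_s=dt^2+f_-^2\,d\theta_-^2+f_+^2\,d\theta_+^2+f_1^2\,h_1 \]
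on $S^3\times S^2$, invariant under $T^2\times\SO(3)$, with harmonic curvature, positive Ricci curvature and holonomy $\SO(5)$. The Ricci eigenvalues have multiplicities $(1,1,1,2)$.

Since $g_s\to g_0$, the sectional curvature of $g_s$ is bounded below by a constant that tends to $0$ with $s$. By Berger's theorem, however, it takes negative values. Letting $\ell_1$ vary, we obtain infinitely many such curves, issuing from pairwise non-homothetic product metrics.
\end{example}

\begin{example}(Two multiple eigenvalues on $S^1\times S^2\times S^2$)
Take $p=q=0$, $k=2$ and $N_1=N_2=S^2$. Here $\lambda_i=4\ell_i^2$, and $\psi_i$ is a multiple of $\cos2\ell_it$. For any $\ell_1<\ell_2$ we obtain a two-parameter family of locally irreducible metrics $dt^2+f_1^2h_1+f_2^2h_2$ with harmonic curvature, where
\[ \frac{\dot f_i}{f_i}=s_i\Big(\frac{\sin2\ell_it}{2\ell_i}+O(|s|)\Big). \]
The Ricci eigenvalues have multiplicities $(1,2,2)$.
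\end{example}

\subsection{Dimension \texorpdfstring{$\geq6$}{at least 6}}

Replacing $S^2$ by $S^{n-3}$ in the first example, and using Corollary \ref{corollary:new}, we obtain the statement announced in the introduction.

\begin{corollary}
For every $n\geq5$, the manifold $S^3\times S^{n-3}$ carries metrics with harmonic curvature that belong to none of the classes \textup{(a)--(e)}.
\end{corollary}

More generally, the multiplicities of the Ricci eigenvalues can be prescribed.

\begin{proposition}\label{proposition:partitions}
Let $n=n_1+\dots+n_r$ be a partition of $n\geq5$ into $r\geq3$ parts, of which at least one and at most three are equal to $1$. Then some simply connected product of spheres carries a metric with harmonic curvature, positive Ricci curvature and holonomy $\SO(n)$ whose Ricci eigenvalues have multiplicities $n_1,\dots,n_r$ on an open dense set. In particular, every number of eigenvalues $r$ with $3\leq r\leq(n+3)/2$ occurs.
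\end{proposition}

\begin{proof}
Order the parts so that $1=n_1\leq\dots\leq n_r$. If $r=3$, then $n_3\geq2$, and we apply Theorem \ref{theorem:main} with $p=n_2$, $q=0$ and $N_1=S^{n_3}$. If $r\geq4$, then $n_4\geq2$, and we take $p=n_2$, $q=n_3$ and $N_i=S^{n_{i+3}}$ for $1\leq i\leq r-3$. For the last assertion we use the partition $(1,2,n-3)$ when $r=3$, and $(1,1,1,2,\dots,2,n-2r+5)$ when $r\geq4$.
\end{proof}

\begin{remark}
The restriction to three simple eigenvalues cannot be removed among admissible metrics. Indeed, by Corollary \ref{corollary:necessary} a one-dimensional factor $N_i$ has a constant warping function, and then the metric is reducible. We also point out that all our examples have positive scalar curvature and are diffeomorphic to products. We do not know whether there are compact examples outside (a)--(e) with non-positive scalar curvature, nor whether a sphere carries a metric with harmonic curvature that is not Einstein.
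\end{remark}

\end{document}
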